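\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, tikz-cd, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KHausR}{\mathsf{KHaus}^{\mathsf R}}
\newcommand{\StoneER}{\mathsf{StoneE}^{\mathsf R}}
\newcommand{\BAS}{\mathsf{BA}^{\mathsf S}}
\newcommand{\SubS}{\mathsf{SubS5}^{\mathsf S}}
\newcommand{\devS}{\mathsf{DeV}^{\mathsf S}}
\newcommand{\KRFrmP}{\mathsf{KRFrm}^{\mathsf P}}
\newcommand{\Clop}{\mathsf{Clop}}
\newcommand{\V}{\mathbb V}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathbb I}
\newcommand{\Vr}{\mathbb V^{\mathsf R}}
\newcommand{\Ks}{\mathbb K^{\mathsf S}}
\newcommand{\Ls}{\mathbb L^{\mathsf S}}
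\newcommand{\Jp}{\mathbb J^{\mathsf P}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Op}{\mathcal O}
\newcommand{\rS}{\mathrel{S}}
\newcommand{\rT}{\mathrel{T}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[The de Vries dual of the Vietoris endofunctor]{The de Vries dual of the Vietoris endofunctor via generated subordinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbadini, Bezhanishvili, and Carai extended the Vietoris endofunctor to closed relations between compact Hausdorff spaces and determined its dual on de Vries algebras. We give a short proof of their theorem. Their lift of a subordination $S$ turns out to be the subordination generated by the pairs $(\Box a,\Box b)$ and $(\Diamond a,\Diamond b)$ with $a\rS b$. By the tube lemma, these pairs correspond to rectangles whose union is the complement of the Egli-Milner relation. Duality and functoriality both follow, with no need for a calculus of normal forms or for semi-functors.
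\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Vietoris space $\V(X)$ of a compact Hausdorff space $X$ has two well-known algebraic descriptions. One is Johnstone's presentation of its frame of opens \cite[Sec.~III.4]{Joh82}. The other applies when $X$ is a Stone space: the clopens of $\V(X)$ then form a boolean algebra $\K(B)$ presented by generators $\Box a$ and $\Diamond a$, where $a$ ranges over the algebra $B$ of clopens of $X$ \cite{KKV04,VV14}. The question of a description in terms of de Vries algebras was raised in \cite{BBH15}.

Abbadini, Bezhanishvili, and Carai \cite{ABC24b} answered the version of this question for the category $\KHausR$ of compact Hausdorff spaces and closed relations. They extend $\V$ to an endofunctor $\Vr$ on $\KHausR$, and $\K$ to an endofunctor $\Ks$ acting on subordinations. Composing $\Ks$ with the MacNeille completion gives an endofunctor $\Ls$ on de Vries algebras. Their main theorem \cite[Thm.~8.9]{ABC24b} says that $\Vr$, $\Ks$, and $\Ls$ correspond to one another.

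Most of their proof \cite[Secs.~5--7]{ABC24b} is concerned with $\Ks$. Two auxiliary lifts of a subordination are defined through normal forms in $\K(B)$. After an analysis of the order of $\K(B)$, these are shown to be independent of the normal forms, to be subordinations, and to preserve composition. Their join is then computed, shown to be functorial, and compared with $\Vr$.

Our aim is to prove the same theorem, for the same functors, without these steps. We observe that $\Ks(S)$ is the least subordination such that
\[
a\rS b \quad\Longrightarrow\quad \Box a\mathrel{\Ks(S)}\Box b \ \text{ and } \ \Diamond a\mathrel{\Ks(S)}\Diamond b .
\]
Two compactness arguments then suffice. The first writes the complement of $\Vr(R)$ as a union of rectangles (Section~\ref{sec:V}). The second shows that any way of writing the complement of a closed relation as a union of clopen rectangles yields generators for the dual subordination (Section~\ref{sec:sub}). The rectangles of the first argument yield exactly the pairs displayed above. Hence $\Ks$ corresponds to $\Vr$, and is a functor because $\Vr$ is (Section~\ref{sec:K}). The main theorem, Theorem~\ref{thm:main}, follows formally in Section~\ref{sec:main}. Section~\ref{sec:nf} is not needed for the proof. It recovers two further features of \cite{ABC24b}, the normal form description of $\Ks$ and its functoriality without the axiom of choice.

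No result of \cite{ABC24b} is assumed. Apart from Stone's representation theorem and classical facts about $\V(X)$, we quote only the equivalences from \cite{ABC23,ABC24a} that appear in the statement of the theorem. These do not involve the Vietoris construction, and \cite{ABC24b} quotes them as well.

Several of our ingredients have a history. The Egli-Milner lift of closed relations was studied for Stone spaces by Bezhanishvili, Fontaine, and Venema \cite{BFV10}, and for compact Hausdorff spaces by Goy, Petri\c{s}an, and Aiguier \cite{GPA21}. Testing a lifted relation against modalities is the idea behind the bisimulations of Enqvist and Sourabh \cite{ES14}. Kawai \cite[Sec.~7]{Kaw20} lifts join-preserving proximity relations to a presentation of the Vietoris powerlocale by generators. Section~\ref{sec:sub} is a form of Stone duality for relations \cite{Cel18,KMJ23,ABC23}. Kurz, Moshier, and Jung extend functors to relations in general by means of exact squares \cite[Sec.~6]{KMJ23}, and treat the passage from Stone spaces to compact Hausdorff spaces abstractly in \cite{KMJ26}; we need neither theory. What we add is the description of the functor of \cite{ABC24b} by generating pairs and the resulting proof.

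\section{The Egli-Milner lift and its complement}\label{sec:V}

We write $-U$ for the complement of $U$ and $R^\dagger$ for the converse of a relation $R$, and we identify functions with their graphs. Two sets \emph{miss} each other if they are disjoint. The morphisms $R\colon X\to Y$ of $\KHausR$ are the closed subsets of $X\times Y$, composed as relations. If $F\subseteq X$ and $G\subseteq Y$ are closed, then $R[F]$ and $R^{-1}[G]$ are projections of compact sets, hence closed.

The points of $\V(X)$ are the closed subsets of $X$, including $\varnothing$. Its topology is generated by the sets
\[
\Box_U=\{F\mid F\subseteq U\},\qquad \Diamond_U=\{F\mid F\cap U\neq\varnothing\}\qquad(U\text{ open}).
\]
It is classical that $\V(X)$ is compact Hausdorff, that it is a Stone space when $X$ is, and that $\V(f)\colon F\mapsto f[F]$ is continuous when $f$ is \cite{Mic51}, \cite[Sec.~III.4]{Joh82}. For clopen $U$ we have $-\Box_U=\Diamond_{-U}$ and $-\Diamond_U=\Box_{-U}$.

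\begin{definition}
Put $\Vr(X)=\V(X)$. The \emph{Egli-Milner lift} of a closed relation $R\colon X\to Y$ is the relation $\Vr(R)\colon\V(X)\to\V(Y)$ given by
\[
F\mathrel{\Vr(R)}G\iff G\subseteq R[F]\ \text{ and }\ F\subseteq R^{-1}[G].
\]
\end{definition}

Our first compactness argument is the tube lemma.

\begin{lemma}\label{lem:tube}
For a closed relation $R\colon X\to Y$,
\[
-\Vr(R)=\bigcup\bigl((\Box_U\times\Diamond_W)\cup(\Diamond_U\times\Box_W)\bigr),
\]
where the union is over all open $U\subseteq X$ and $W\subseteq Y$ such that $U\times W$ misses $R$. If $X$ and $Y$ are Stone spaces, then clopen $U$ and $W$ suffice.
\end{lemma}

\begin{proof}
Suppose $G\not\subseteq R[F]$, so $F\times\{y\}$ misses $R$ for some $y\in G$. Cover $F\times\{y\}$ by finitely many open rectangles $U_i\times W_i$ that miss $R$ and have $y\in W_i$. In the Stone case take them clopen. Let $U=\bigcup U_i$ and $W=\bigcap W_i$ (with $W=Y$ if the cover is empty). Then $U\times W$ misses $R$ and $(F,G)\in\Box_U\times\Diamond_W$. Conversely, if $U\times W$ misses $R$ and $(F,G)\in\Box_U\times\Diamond_W$, then a point of $G\cap W$ lies outside $R[F]$.

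Symmetrically, $F\not\subseteq R^{-1}[G]$ iff $(F,G)\in\Diamond_U\times\Box_W$ for some such $U$ and $W$.
\end{proof}

The next result is known; see \cite{GPA21} and \cite[Thm.~2.8]{ABC24b}. The argument for composition is the one given in the latter.

\begin{theorem}\label{thm:V}
$\Vr$ is an endofunctor on $\KHausR$. Moreover, $\Vr(R^\dagger)=\Vr(R)^\dagger$, and $\Vr(f)=\V(f)$ for each continuous function $f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tube}, $\Vr(R)$ is closed. The two equalities are read off from the definition, and the second shows that identities are preserved. The inclusion $\Vr(R_2)\circ\Vr(R_1)\subseteq\Vr(R_2\circ R_1)$ is also immediate.

Conversely, let $F\mathrel{\Vr(R_2\circ R_1)}H$, and consider all paths $x\mathrel{R_1}y\mathrel{R_2}z$ with $x\in F$ and $z\in H$. By assumption, each point of $F$ starts such a path and each point of $H$ ends one. Their middle points form the closed set $G=R_1[F]\cap R_2^{-1}[H]$. Thus $F\mathrel{\Vr(R_1)}G\mathrel{\Vr(R_2)}H$.
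\end{proof}

\section{Rectangles and generated subordinations}\label{sec:sub}

In this section we explain how to obtain generators for the dual of a closed relation between Stone spaces.

\begin{definition}[\cite{BBSV17,ABC23}]
Let $A$ and $B$ be boolean algebras. A \emph{subordination} $S\colon A\to B$ is a relation $S\subseteq A\times B$ such that
\begin{enumerate}[label=(S\arabic*)]
\item $0\rS 0$ and $1\rS 1$;
\item if $a\rS b$ and $a'\rS b$, then $(a\vee a')\rS b$;
\item if $a\rS b$ and $a\rS b'$, then $a\rS(b\wedge b')$;
\item if $a'\le a\rS b\le b'$, then $a'\rS b'$.
\end{enumerate}
\end{definition}

Subordinations, composed as relations, are the morphisms of a category $\BAS$ whose identities are the orders $\le$. The subordination $S^\dagger\colon B\to A$ is defined by $b\mathrel{S^\dagger}a$ iff $\neg a\rS\neg b$. The axioms give, for finite and possibly empty families,
\begin{equation}\label{eq:split}
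\Bigl(\bigvee_i a_i\Bigr)\rS\Bigl(\bigwedge_j b_j\Bigr)\iff a_i\rS b_j\ \text{ for all } i,j.
\end{equation}
Since intersections of subordinations are subordinations, each $P\subseteq A\times B$ is contained in a least subordination $\gen P$. We say that $P$ \emph{generates} it.

A closed relation $R\colon X\to Y$ between Stone spaces determines a subordination $S_R\colon\Clop(X)\to\Clop(Y)$ between their algebras of clopens:
\[
U\mathrel{S_R}V\iff R[U]\subseteq V\iff U\times(-V)\text{ misses }R.
\]
Here is the second compactness argument.

\begin{lemma}\label{lem:rect}
Let $X,Y$ be Stone spaces, $P\subseteq\Clop(X)\times\Clop(Y)$, and $R\colon X\to Y$ the closed relation with
\[
-R=\bigcup_{(U,V)\in P}U\times(-V).
\]
Then $S_R=\gen P$.
\end{lemma}

\begin{proof}
Clearly $P\subseteq S_R$, so $\gen P\subseteq S_R$. Suppose $U\mathrel{S_R}V$. The compact set $U\times(-V)$ is covered by finitely many $U_i\times(-V_i)$ with $(U_i,V_i)\in P$. Partition $U$ into finitely many nonempty clopens $C$, none of which is cut by any $U_i$. Likewise partition $-V$ into finitely many nonempty clopens $D$, none of which is cut by any $V_i$. Each $C\times D$ meets some $U_i\times(-V_i)$, and so is contained in it. Then $C\subseteq U_i$ and $V_i\subseteq -D$, so $(C,-D)\in\gen P$ by (S4). Since $U$ is the union of the sets $C$ and $V$ is the intersection of the sets $-D$, \eqref{eq:split} yields $(U,V)\in\gen P$.
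\end{proof}

We also need the following standard facts.

\begin{lemma}\label{lem:clop}
For Stone spaces and closed relations between them:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item every subordination $S\colon\Clop(X)\to\Clop(Y)$ is of the form $S_R$;
\item $S_{\mathrm{id}}$ is inclusion, $S_{R^\dagger}=(S_R)^\dagger$, and $S_{R_2\circ R_1}=S_{R_2}\circ S_{R_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:rect} with $P=S$.

(2) The first two claims are clear. For the third, $R_2[R_1[U]]\subseteq W$ iff the closed sets $R_1[U]$ and $R_2^{-1}[-W]$ are disjoint. This holds iff some clopen $V$ contains the first and misses the second, that is, iff $U\mathrel{S_{R_1}}V\mathrel{S_{R_2}}W$ for some $V$.
\end{proof}

\section{The endofunctor \texorpdfstring{$\Ks$}{KS} and its connection with \texorpdfstring{$\Vr$}{VR}}\label{sec:K}

For a boolean algebra $B$, let $\K(B)$ be the boolean algebra with generators $\Box a$ and $\Diamond a$ ($a\in B$) and relations
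\[
\Box1=1,\qquad\Box(a\wedge b)=\Box a\wedge\Box b,\qquad\Diamond a=\neg\Box\neg a.
\]
This is one of the usual equivalent presentations. The following lemma is well known \cite{KKV04,VV14}; we include its proof for convenience.

\begin{lemma}\label{lem:phi}
For a Stone space $X$, there is a boolean isomorphism
\[
\varphi_X\colon\K(\Clop(X))\to\Clop(\V(X))
\]
with $\varphi_X(\Box U)=\Box_U$ and $\varphi_X(\Diamond U)=\Diamond_U$.
\end{lemma}

\begin{proof}
The clopens $\Box_U$ and $\Diamond_U$ satisfy the relations, so the homomorphism $\varphi_X$ exists. It is onto because its image is a subalgebra that separates the points of the Stone space $\V(X)$. If $t\neq0$, take a homomorphism $p\colon\K(\Clop(X))\to2$ with $p(t)=1$. Let $F$ be the intersection of the (possibly improper) filter $\{U\mid p(\Box U)=1\}$. By compactness, $p(\Box U)=1$ iff $F\in\Box_U$. Since the elements $\Box U$ generate, $p(s)=1$ iff $F\in\varphi_X(s)$, for every $s$. Thus $\varphi_X(t)\ne\varnothing$, and $\varphi_X$ is one-to-one.
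\end{proof}

\begin{definition}\label{def:K}
Put $\Ks(B)=\K(B)$. For a subordination $S\colon A\to B$, let $\Ks(S)\colon\K(A)\to\K(B)$ be the subordination generated by
\[
P_S=\{(\Box a,\Box b)\mid a\rS b\}\cup\{(\Diamond a,\Diamond b)\mid a\rS b\}.
\]
\end{definition}

Before using this definition we check that it agrees with the original one \cite[Defs.~5.3, 6.2]{ABC24b}. The latter refers to \emph{normal forms} $x=\bigvee_i u_i$ in $\K(A)$ and $y=\bigwedge_j v_j$ in $\K(B)$, where all index sets are finite and possibly empty, and
\begin{equation}\label{eq:nf}
\begin{aligned}
u_i&=\Box a_i\wedge\bigwedge\nolimits_l\Diamond b_{il} &&\text{with } 0\neq b_{il}\le a_i,\\
v_j&=\Diamond c_j\vee\bigvee\nolimits_k\Box d_{jk} &&\text{with } c_j\le d_{jk}\neq1.
\end{aligned}
\end{equation}
Let $\mathcal S_\Box$ consist of the pairs $(x,y)$ having normal forms with $\forall i,j\,\exists k\;a_i\rS d_{jk}$, and $\mathcal S_\Diamond$ of those having normal forms with $\forall i,j\,\exists l\;b_{il}\rS c_j$. The original lift of $S$ is the least subordination containing $\mathcal S_\Box$ and $\mathcal S_\Diamond$.

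\begin{proposition}\label{prop:same}
$\Ks(S)=\gen{\mathcal S_\Box\cup\mathcal S_\Diamond}$.
\end{proposition}

\begin{proof}
Write $T=\Ks(S)$. If $a_i\rS d_{jk}$, then $u_i\le\Box a_i\rT\Box d_{jk}\le v_j$. If $b_{il}\rS c_j$, then $u_i\le\Diamond b_{il}\rT\Diamond c_j\le v_j$. So $\mathcal S_\Box\cup\mathcal S_\Diamond\subseteq T$ by \eqref{eq:split}.

Conversely, let $a\rS b$. If $b\neq1$, the normal forms $\Box a$ and $\Diamond0\vee\Box b$ show that $(\Box a,\Box b)\in\mathcal S_\Box$. If $a\ne0$, the normal forms $\Box1\wedge\Diamond a$ and $\Diamond b$ show that $(\Diamond a,\Diamond b)\in\mathcal S_\Diamond$. The remaining pairs of $P_S$ are $(\Box a,1)$ and $(0,\Diamond b)$, and these belong to every subordination.
\end{proof}

We now put the two compactness arguments together.

\begin{theorem}\label{thm:key}
Let $R\colon X\to Y$ be a closed relation between Stone spaces. After the identifications $\varphi_X$ and $\varphi_Y$,
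\[
\Ks(S_R)=S_{\Vr(R)}.
\]
\end{theorem}

\begin{proof}
Substituting $W=-V$ in Lemma~\ref{lem:tube} gives
\[
-\Vr(R)=\bigcup_{U\mathrel{S_R}V}\bigl((\Box_U\times-\Box_V)\cup(\Diamond_U\times-\Diamond_V)\bigr).
\]
By Lemma~\ref{lem:rect}, $S_{\Vr(R)}$ is generated by the pairs $(\Box_U,\Box_V)$ and $(\Diamond_U,\Diamond_V)$ with $U\mathrel{S_R}V$. This is the definition of $\Ks(S_R)$.
\end{proof}

\begin{corollary}\label{cor:K}
$\Ks$ is an endofunctor on $\BAS$ that preserves inclusions and $(-)^\dagger$.
\end{corollary}

\begin{proof}
Inclusions are preserved by definition. For the rest, Stone's representation theorem and Lemma~\ref{lem:clop}(1) allow us to assume that the algebras are algebras of clopens and that the subordinations are of the form $S_R$. By Lemma~\ref{lem:clop}(2) and Theorems~\ref{thm:V} and~\ref{thm:key},
\begin{align*}
\Ks(S_{R_2}\circ S_{R_1})&=\Ks(S_{R_2\circ R_1})=S_{\Vr(R_2)\circ\Vr(R_1)}\\
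&=S_{\Vr(R_2)}\circ S_{\Vr(R_1)}=\Ks(S_{R_2})\circ\Ks(S_{R_1}).
\end{align*}
In the same way, $\Ks(S_{\mathrm{id}})=S_{\mathrm{id}}$ and $\Ks((S_R)^\dagger)=S_{\Vr(R)^\dagger}=\Ks(S_R)^\dagger$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:tube} treats the two halves of the Egli-Milner condition separately. So the same argument shows that the pairs $(\Box_U,\Box_V)$ alone generate the dual of the relation $G\subseteq R[F]$, and the pairs $(\Diamond_U,\Diamond_V)$ alone generate the dual of $F\subseteq R^{-1}[G]$. Compare \cite[Thm.~7.3]{ABC24b}.
\end{remark}

\section{Passing to \texorpdfstring{$\SubS$, $\devS$, and $\KRFrmP$}{SubS5, DeV, and KRFrm}}\label{sec:main}

In this section we deduce the main theorem, following the plan of \cite[Sec.~8]{ABC24b}. We first set up the categories and functors that occur in it.

\begin{definition}[\cite{ABC23}]
\hfill
\begin{enumerate}
\item The objects of $\StoneER$ are pairs $(X,E)$, with $E$ a closed equivalence relation on a Stone space $X$. Its morphisms $(X_1,E_1)\to(X_2,E_2)$ are the closed relations $R$ with $R\circ E_1=R=E_2\circ R$. The identity on $(X,E)$ is $E$.
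\item The objects of $\SubS$ are pairs $(B,S)$, with $S\colon B\to B$ a subordination such that
\begin{equation}\label{eq:S5}
S\subseteq{\le},\qquad S=S^\dagger,\qquad S\subseteq S\circ S.
\end{equation}
Its morphisms $(B_1,S_1)\to(B_2,S_2)$ are the subordinations $T$ with $T\circ S_1=T=S_2\circ T$. The identity on $(B,S)$ is $S$.
\item Such a pair $(B,S)$ is a \emph{de Vries algebra} if $B$ is complete and for each $b\neq0$ there is $a\ne0$ with $a\rS b$. These form a full subcategory $\devS$, with inclusion functor $\Delta\colon\devS\to\SubS$.
\end{enumerate}
\end{definition}

The functor $\Clop\colon\StoneER\to\SubS$ sends $(X,E)$ to $(\Clop(X),S_E)$ and $R$ to $S_R$. The functor $\Q\colon\StoneER\to\KHausR$ sends $(X,E)$ to $X/E$ and $R$ to $\pi_2\circ R\circ\pi_1^\dagger$, where the $\pi_i$ are the quotient maps. The functor $\D\colon\KHausR\to\devS$ sends $X$ to its de Vries algebra of regular opens and $R$ to $\{(U,V)\mid R[\mathsf{cl}\,U]\subseteq V\}$. Finally, $\M\colon\SubS\to\devS$ is the MacNeille completion functor of \cite[Sec.~4]{ABC24a}. We use only the following facts, where $\simeq$ denotes natural isomorphism.

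\begin{theorem}[\cite{ABC23}, {\cite[Secs.~4, 7]{ABC24a}}]\label{thm:background}
The functors $\Q$, $\Clop$, and $\M$ are equivalences, $\Delta$ is a quasi-inverse of $\M$, and $\M\circ\Clop\simeq\D\circ\Q$.
\end{theorem}

\begin{lemma}\label{lem:lift}
The assignments
\[
(X,E)\mapsto(\V(X),\Vr(E))\quad\text{and}\quad(B,S)\mapsto(\K(B),\Ks(S)),
\]
with $\Vr$ and $\Ks$ acting on morphisms as before, define endofunctors $\Vr$ on $\StoneER$ and $\Ks$ on $\SubS$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to X/E$ be the quotient map. Since $E=\pi^\dagger\circ\pi$, Theorem~\ref{thm:V} gives $\Vr(E)=\V(\pi)^\dagger\circ\V(\pi)$. Thus $\Vr(E)$ is the kernel of $\V(\pi)$, which is a closed equivalence relation. By Corollary~\ref{cor:K}, the conditions \eqref{eq:S5} pass from $S$ to $\Ks(S)$. The equations defining morphisms are preserved because $\Vr$ and $\Ks$ preserve composition, and identities are preserved by construction.
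\end{proof}

As in \cite{ABC24b}, let $\Ls=\M\circ\Ks\circ\Delta\colon\devS\to\devS$. We are ready to prove \cite[Thm.~8.9]{ABC24b}.

\begin{theorem}\label{thm:main}
There are natural isomorphisms
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\Q\circ\Vr\simeq\Vr\circ\Q$,
\item $\Clop\circ\Vr\simeq\Ks\circ\Clop$,
\item $\M\circ\Ks\simeq\Ls\circ\M$,
\item $\D\circ\Vr\simeq\Ls\circ\D$.
\end{enumerate}
Hence every region of the diagram below commutes up to natural isomorphism.
\[
\begin{tikzcd}[column sep=3.5pc,row sep=3pc]
\KHausR\arrow[d,"\Vr"']\arrow[rrr,"\D",bend left=18]
&\StoneER\arrow[l,"\Q"']\arrow[r,"\Clop"]\arrow[d,"\Vr"]
&\SubS\arrow[r,"\M"]\arrow[d,"\Ks"]
&\devS\arrow[d,"\Ls"]\\
\KHausR\arrow[rrr,"\D"',bend right=18]
&\StoneER\arrow[l,"\Q"']\arrow[r,"\Clop"]
&\SubS\arrow[r,"\M"]
&\devS
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
(1) The continuous map $\V(\pi)\colon\V(X)\to\V(X/E)$ has kernel $\Vr(E)$, and it is onto because $G=\pi[\pi^{-1}[G]]$. It therefore factors as the quotient map followed by a homeomorphism $h\colon\V(X)/\Vr(E)\to\V(X/E)$. For a morphism $R\colon(X_1,E_1)\to(X_2,E_2)$, Theorem~\ref{thm:V} gives
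\[
h_2\circ\Q(\Vr(R))\circ h_1^{-1}=\V(\pi_2)\circ\Vr(R)\circ\V(\pi_1)^\dagger=\Vr(\Q(R)).
\]
So $h$ is natural.

(2) Apply Theorem~\ref{thm:key} to the relations $E$ and to the morphisms $R$. It shows that, after the identifications $\varphi_X$, the two functors are equal on objects and on morphisms. The required isomorphism at $(X,E)$ is thus the identity morphism with its domain relabeled by $\varphi_X$, namely
\[
\{(t,\mathcal U)\mid\varphi_X(t)\mathrel{S_{\Vr(E)}}\mathcal U\}\colon\ \Ks(\Clop(X,E))\to\Clop(\Vr(X,E)).
\]

(3) Since $\Delta\circ\M\simeq\mathrm{id}$, we have $\Ls\circ\M=\M\circ\Ks\circ\Delta\circ\M\simeq\M\circ\Ks$.

(4) By (1)--(3) and Theorem~\ref{thm:background},
\[
\D\,\Vr\Q\simeq\D\,\Q\,\Vr\simeq\M\,\Clop\,\Vr\simeq\M\,\Ks\,\Clop\simeq\Ls\,\M\,\Clop\simeq\Ls\,\D\,\Q.
\]
As $\Q$ is an equivalence, it can be canceled.
\end{proof}

The companion result for frames \cite[Thm.~8.14]{ABC24b} follows as well. Let $\KRFrmP$ be the category of compact regular frames and preframe homomorphisms. Let $\Op\colon\KHausR\to\KRFrmP$ be the contravariant functor that sends $X$ to its frame of opens and $R$ to the map $U\mapsto-R^{-1}[-U]$. By \cite[Secs.~3, 4, 7]{ABC24a}, taking round ideals gives a dual equivalence $\I\colon\SubS\to\KRFrmP$ with $\I\circ\Clop\simeq\Op\circ\Q$. A quasi-inverse is $\Delta\circ\mathfrak B$, where $\mathfrak B$ is booleanization. Put $\Jp=\I\circ\Ks\circ\Delta\circ\mathfrak B$.

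\begin{corollary}
$\I\circ\Ks\simeq\Jp\circ\I$ and $\Op\circ\Vr\simeq\Jp\circ\Op$.
\end{corollary}

\begin{proof}
Repeat parts (3) and (4) of the last proof with $\I$, $\Delta\circ\mathfrak B$, $\Op$, $\Jp$ in place of $\M$, $\Delta$, $\D$, $\Ls$.
\end{proof}

\section{Normal forms and the axiom of choice}\label{sec:nf}

We finish by showing that two by-products of the original proof remain available. The first is the criterion of \cite[Prop.~6.4]{ABC24b}. The finite sets used below are those of \cite[Prop.~7.1]{ABC24b}.

\begin{proposition}
Let $S\colon A\to B$ be a subordination, and let $x=\bigvee_i u_i$ and $y=\bigwedge_j v_j$ be any normal forms as in \eqref{eq:nf}. Then
\[
x\mathrel{\Ks(S)}y\iff\forall i,j\ \bigl(\exists k\;a_i\rS d_{jk}\ \text{ or }\ \exists l\;b_{il}\rS c_j\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:split} we may fix $i$ and $j$ and drop them from the notation. The implication from right to left was seen in the proof of Proposition~\ref{prop:same}. Suppose the right side fails. We may assume that $S=S_R$ for a closed relation $R\colon X\to Y$. Then $R$ meets each of the finitely many rectangles $a\times(-d_k)$ and $b_l\times(-c)$, all of which lie in $a\times(-c)$. Pick a pair of $R$ in each, and let $F$ and $G$ be the sets of first and second coordinates. Then $F\mathrel{\Vr(R)}G$, $F\in\varphi_X(u)$, and $G\notin\varphi_Y(v)$. By Theorem~\ref{thm:key}, $(u,v)\notin\Ks(S)$.
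\end{proof}

Second, the functoriality of $\Ks$ is proved in \cite{ABC24b} without ultrafilters, whereas we used Stone's representation theorem. However, its finite case is enough.

\begin{proposition}
Corollary~\ref{cor:K} is provable without the axiom of choice.
\end{proposition}

\begin{proof}
Inclusions are preserved by definition. The map $(x,y)\mapsto(\neg y,\neg x)$ carries $P_S$ onto $P_{S^\dagger}$, so $\Ks(S)^\dagger=\Ks(S^\dagger)$. Since $\Box$ and $\Diamond$ are monotone, $\Ks(\le)$ is contained in $\le$. The set $\{x\mid x\mathrel{\Ks(\le)}x\}$ is a bounded sublattice containing the generators of $\K(B)$, and these are closed under complement. So it is all of $\K(B)$, and $\Ks(\le)$ equals $\le$ by (S4).

Let $S\colon A\to B$ and $T\colon B\to C$. The subordination $\Ks(T)\circ\Ks(S)$ contains $P_{T\circ S}$, and hence $\Ks(T\circ S)$. Conversely, suppose $x\mathrel{\Ks(S)}z\mathrel{\Ks(T)}y$, and fix terms for $x,z,y$. Both relations have finite derivations from the generating pairs, using (S1)--(S4), the boolean laws, and the defining relations of $\K$. The elements of $A,B,C$ that occur in them generate finite subalgebras $A_0,B_0,C_0$. Let $S_0$ and $T_0$ be the restrictions of $S$ and $T$ to these subalgebras. Reading the terms in $\K(A_0),\K(B_0),\K(C_0)$, the same derivations give $x\mathrel{\Ks(S_0)}z\mathrel{\Ks(T_0)}y$.

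For finite algebras, the proof of Corollary~\ref{cor:K} involves only finite algebras and finite discrete spaces, and so uses no choice. Hence $x\mathrel{\Ks(T_0\circ S_0)}y$. Since $T_0\circ S_0\subseteq T\circ S$, a derivation of this is also a derivation of $x\mathrel{\Ks(T\circ S)}y$.
\end{proof}

The functors $\M$, $\I$, and $\mathfrak B$ are choice-free \cite{ABC24a}, so the constructions of $\Ls$ and $\Jp$ are choice-free as well.

\end{document}
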